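\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\title[A short justification of the CH and DP equations]{A short justification of the Camassa-Holm and Degasperis-Procesi approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Constantin and Lannes showed that a family of unidirectional models, containing the Camassa-Holm and Degasperis-Procesi equations, approximates the Green-Naghdi equations with an error $O(\mu^2t)$ for times of order $1/\eps$. We give a short and self-contained proof. Both the models and the Green-Naghdi equations are written as orthogonal projections of first order symmetric hyperbolic systems. One energy inequality then yields existence and uniqueness for both, as well as the error estimate.
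\end{abstract}

\maketitle

\section{Introduction}

Long waves on shallow water are commonly described by scalar equations for a wave travelling in one direction. The equations of Camassa and Holm \cite{CH} and of Degasperis and Procesi \cite{DP} stand out among these, because they are integrable and still have solutions that break. Building on formal expansions of Johnson \cite{Jo}, Constantin and Lannes \cite[Theorem 1]{CL} proved that their solutions generate accurate approximations of solutions to the Green-Naghdi equations, which in turn approximate the water waves equations \cite{AL}. The purpose of this note is to reduce the theorem of \cite{CL} to some algebra and to the classical energy argument for symmetric hyperbolic systems.

\subsection{The models and their scaling}

The amplitude parameter $\eps$ and the shallowness parameter $\mu$ range over
$$
\cP=\{(\eps,\mu):\ 0<\mu<\mu_0,\ 0<\eps\le M\sqrt\mu\},
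$$
where $\mu_0>0$ and $M>0$ are arbitrary. Let $\zeta$ be the surface elevation, $h=1+\eps\zeta$ the depth and $u$ the averaged velocity. The Green-Naghdi equations on the line are
\begin{equation}\label{GN}
\left\lbrace
\begin{array}{l}
G_1:=\zeta_t+(hu)_x=0,\\[2pt]
G_2:=u_t+\zeta_x+\eps uu_x-\frac{\mu}{3h}(h^3Q)_x=0,
\end{array}\right.
\end{equation}
with $Q=u_{xt}+\eps uu_{xx}-\eps u_x^2$. The unidirectional models of \cite{CL} are
\begin{equation}\label{CH}
w_t+w_x+\tfrac32\eps ww_x+\mu(\alpha w_{xxx}+\beta w_{xxt})
=\eps\mu(\gamma ww_{xxx}+\delta w_xw_{xx}),
\end{equation}
where, for $p\in\R$, $\theta\in[0,1]$ and $\lambda=\frac12(\theta^2-\frac13)$,
\begin{equation}\label{coef}
\alpha=p+\lambda,\quad \beta=\alpha-\tfrac16,\quad
\gamma=-\tfrac32\alpha-\tfrac16,\quad
\delta=-\tfrac92p-\tfrac{23}{24}-\tfrac32\lambda.
\end{equation}
Up to a rescaling and a change of frame, $(p,\theta^2)=(-\frac13,\frac12)$ gives the Camassa-Holm equation and $(p,\theta^2)=(-\frac{77}{216},\frac{23}{36})$ the Degasperis-Procesi equation. An approximate solution of (\ref{GN}) is recovered from $w$ through
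\begin{equation}\label{rec}
\begin{array}{ll}
u=w+\mu\lambda g,& g=w_{xx}+2\eps ww_{xx},\\[3pt]
\zeta=u+\frac\eps4u^2+\mu\eta,\qquad&
\eta=\frac16u_{xt}-\eps\big(\frac16uu_{xx}+\frac5{48}u_x^2\big).
\end{array}
\end{equation}
The theorem, stated in \S\ref{sectjust}, says that if $\beta<0$ this pair remains within $O(\mu^2t)$ of the exact solution for times of order $1/\eps$.

\subsection{Earlier proofs}

Apart from a consistency computation, the proof in \cite{CL} rests on three analytic results, each uniform in $(\eps,\mu)$: the well-posedness of (\ref{CH}), that of (\ref{GN}), and the stability of (\ref{GN}). The first is obtained there by an iterative scheme for a third order operator. The other two are quoted from \cite{AL2}, where they come from a Nash-Moser theorem. As pointed out in \cite{CL}, one can instead adapt the work of Li \cite{Li}. Energy methods without loss of derivatives were later developed by Israwi \cite{Is} and by Duch\^ene and Israwi \cite{DI}; see also \cite{La}. This is the most direct route to uniform estimates that we know of. In \cite{Is}, for instance, (\ref{GN}) is treated as a quasilinear system whose coefficients contain the inverse of $h-\frac\mu3\dx h^3\dx$, and the commutators with these nonlocal coefficients are estimated one by one. The analysis of (\ref{CH}) remains a separate task.

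\subsection{A common hyperbolic structure}

We take $\sqrt\mu$ times the derivative of the velocity as an additional unknown. Both (\ref{GN}) and (\ref{CH}) then become
$$
\Pi\big(A(\eps W)W_t+B(\eps W)W_x-\eps F(W)\big)=0,\qquad \Pi W=W,
$$
where $A$ and $B$ are symmetric \emph{matrices} and $\Pi$ is an orthogonal projection that commutes with derivatives. All the dispersion is carried by $\Pi$, which drops out of the energy identity. No third order term has to be estimated, and uniformity in $\mu$ is automatic. A frequency cut-off merely replaces $\Pi$ by another such projection, so the estimate that controls the error of the model also serves to construct the solutions.

Several ingredients are borrowed. The projection structure of the Green-Naghdi equations is used for numerical purposes by Noelle, Parisot and Tscherpel \cite{NPT}, and Parisot \cite{Pa} speaks of projected hyperbolic models. A relaxed version of our additional unknown appears in the symmetrization by Duch\^ene \cite{Du} of a hyperbolic approximation of (\ref{GN}); see also \cite{DDM}. The method of \S\ref{sectwp} is the standard one for symmetric systems \cite{Fr,KM,Ma}, and \S\ref{sectcons} rearranges the computation of \cite{CL}. Our contribution is Proposition \ref{propsym}, which puts both equations exactly in symmetric form with a projection independent of the solution.

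We write $|\cdot|_r$ for the norm of $H^r=H^r(\R)$, $(\cdot,\cdot)$ for the $L^2$ product, and $\Lambda=(1-\dx^2)^{1/2}$. Beyond elementary functional analysis, we quote only the following facts of Sobolev calculus (see e.g. \cite[Appendix B]{La}). For $r\ge1$, $H^r$ is an algebra embedded in $L^\infty$, and for smooth $\Phi$ one has $|\Phi(U)-\Phi(U')|_r\le C|U-U'|_r$ on bounded subsets of $H^r$. For $\sigma\ge2$ and $0\le r\le\sigma$,
\begin{equation}\label{tools}
|fv|_r\le C|f|_\sigma|v|_r,\qquad
|[\Lambda^r,f]v|_0\le C|f|_\sigma|v|_{r-1}.
\end{equation}
Constants and bounds are always uniform with respect to $(\eps,\mu)\in\cP$.

\section{Algebraic properties of the unidirectional and Green-Naghdi equations}

We first compute the residual left by (\ref{rec}) in the Green-Naghdi equations (\S\ref{sectcons}), and then derive the symmetric forms (\S\ref{sectsym}).

\subsection{Consistency of the approximation}\label{sectcons}

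Since $\frac1{3h}(h^3Q)_x=\frac13h^2Q_x+hh_xQ$, the residuals $G_1$ and $G_2$ are polynomial expressions, and no condition on the depth is needed yet.

\begin{prop}\label{propcons}
Assume (\ref{coef}) and $\beta<0$. There is an integer $D\ge6$ with the following property. If $w\in C(I;H^D)$ solves (\ref{CH}) on an interval $I$, with $|w|_D\le K$, then the pair $(\zeta,u)$ given by (\ref{rec}) is bounded by $C(K)$ in $C^1(I;H^3)^2$, and
$$
|G_1|_1+|G_2|_1\le C(K)\mu^2\quad\mbox{ on } I.
$$
\end{prop}

\begin{proof}
Let $\cA$ be the set of polynomials in $\eps$, $\mu$ and the functions $\dt^i\dx^jw$ ($i,j\ge0$), each monomial of which contains at least one of these functions. Write $f\equiv f'$ if $f-f'\in\mu\cA+\eps^2\cA$. Such relations can be differentiated, and multiplied by elements of $\cA$. We have $u\equiv w$, $h\equiv1+\eps w$ and, by (\ref{CH}), $w_t\equiv-w_x-\frac32\eps ww_x$. In particular $\eps(f_t+f_x)\equiv0$ for all $f\in\cA$. With the abbreviation
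$$
\langle a,b,c\rangle=a\,w_{xxx}+b\,\eps ww_{xxx}+c\,\eps w_xw_{xx},
$$
we also get
\begin{equation}\label{wt}
w_{xt}\equiv-w_{xx}-\tfrac32\eps(ww_{xx}+w_x^2),\qquad
w_{xxt}\equiv-\langle1,\tfrac32,\tfrac92\rangle.
\end{equation}

\noindent{\bf Step 1.} Let $S(f)=f_t+f_x+\frac32\eps ff_x$. By (\ref{CH}), (\ref{wt}) and (\ref{coef}), $S(w)=\mu\nu_0$ with
$$
\nu_0\equiv\langle\beta-\alpha,\gamma+\tfrac32\beta,\delta+\tfrac92\beta\rangle
=\langle-\tfrac16,-\tfrac5{12},-\tfrac{41}{24}+3\lambda\rangle.
$$
Expanding $S(w+\mu\lambda g)$ gives $S(u)=\mu\nu$ with $\nu\equiv\nu_0+\lambda\big(g_t+g_x+\frac32\eps(wg)_x\big)$. Here $g_t+g_x\equiv-\langle0,\frac32,\frac92\rangle$ and $\eps(wg)_x\equiv\langle0,1,1\rangle$, so that $\lambda$ cancels:
$$
24\nu\equiv-\langle4,10,41\rangle.
$$

\noindent{\bf Step 2.} As $h=(1+\frac\eps2u)^2+\eps\mu\eta$, we have the exact identities
\begin{align*}
G_1/\mu&=(1+\tfrac\eps2u)\nu+\eta_t+\eps(u\eta)_x,\\
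G_2/\mu&=\nu+\eta_x-\tfrac13h^2Q_x-hh_xQ.
\end{align*}
From (\ref{wt}) we obtain
$$
\eta\equiv-\tfrac16w_{xx}-\eps\big(\tfrac5{12}ww_{xx}+\tfrac{17}{48}w_x^2\big),
\qquad
Q\equiv-w_{xx}-\eps\big(\tfrac12ww_{xx}+\tfrac52w_x^2\big),
$$
and $\eta_t\equiv-\eta_x+\frac16\langle0,\frac32,\frac92\rangle$. Substituting term by term,
\begin{align*}
24\,G_1/\mu&\equiv-\langle4,12,41\rangle+\langle4,16,45\rangle-\langle0,4,4\rangle=0,\\
24\,G_2/\mu&\equiv-\langle4,10,41\rangle-\langle4,10,27\rangle
+\langle8,20,44\rangle+\langle0,0,24\rangle=0.
\end{align*}
Hence $G_1$ and $G_2$ belong to $\mu^2\cA+\eps^2\mu\cA$.

\noindent{\bf Step 3.} Equation (\ref{CH}) reads $w_t=(1+\mu\beta\dx^2)^{-1}P$, where $P\in\cA$ involves only $w,\dots,w_{xxx}$. Since $\beta<0$, the inverse has norm at most one on every $H^r$. By induction, $\dt^iw$ is bounded in $C(I;H^{D-3i})$ as long as $D-3i\ge1$. Only finitely many elements of $\cA$ occur above, $\zeta$ and $u$ among them. For $D$ large the computations are therefore legitimate, and all these elements are bounded in $C^1(I;H^3)$. We conclude with $\eps^2\le M^2\mu$.
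\end{proof}

\subsection{Symmetric form of the equations}\label{sectsym}

The following class will contain both models.

\begin{defi}\label{defi}
A \emph{projected symmetric system} for $W(t,x)\in\R^d$ is a system
\begin{equation}\label{PS}
\Pi W=W,\qquad \Pi\,\cR(W)=0,
\end{equation}
with $\cR(W)=A(\eps W)W_t+B(\eps W)W_x-\eps F(W)$, where:
\begin{itemize}
\item $A$ and $B$ are smooth maps from $\R^d$ to the symmetric matrices, and $A\ge c_0>0$;
\item $F:\R^d\to\R^d$ is polynomial and $F(0)=0$;
\item $\Pi$ is an orthogonal projection of $L^2(\R;\R^d)$ and a matrix Fourier multiplier.
\end{itemize}
\end{defi}

Such a $\Pi$ commutes with $\Lambda^r$, and is thus an orthogonal projection of every $H^r$. The example we need is the projection $\Pi_\mu$ onto the graph of $\sqrt\mu\dx$:
$$
\Pi_\mu(a,b)=(f,\sqrt\mu f_x),\qquad f=(1-\mu\dx^2)^{-1}(a-\sqrt\mu b_x).
$$
This formula shows that
\begin{equation}\label{ker}
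\Pi_\mu(a,b)=0\iff a-\sqrt\mu b_x=0,\qquad
|\Pi_\mu(a,b)|_1\le|a-\sqrt\mu b_x|_1.
\end{equation}

\begin{prop}\label{propsym}
{\bf i.} Let $W=(w,z)$ with $z=\sqrt\mu w_x$, and let $\kappa=\delta-\gamma$. Then (\ref{CH}) is equivalent to (\ref{PS}) with $\Pi=\Pi_\mu$, $F=0$ and
$$
A=\begin{pmatrix}1&0\\0&-\beta\end{pmatrix},\qquad
B=\begin{pmatrix}1+\frac32\eps w&\eps\kappa z\\ \eps\kappa z&\eps\gamma w-\alpha\end{pmatrix}.
$$
{\bf ii.} Let $W=(\zeta,u,z)$ with $z=\sqrt\mu u_x$ and $h>0$. Then (\ref{GN}) is equivalent to (\ref{PS}) with $\Pi=\mathrm{Id}\oplus\Pi_\mu$, $F=(-\frac{\eps}{\sqrt\mu}h^2z^3,0,0)$ and
$$
A=\begin{pmatrix}1&0&0\\0&h&0\\0&0&\frac13h^3\end{pmatrix},\qquad
B=\begin{pmatrix}
\eps u&h-\eps^2h^2z^2&0\\
h-\eps^2h^2z^2&\eps hu&-\frac23\eps h^3z\\
0&-\frac23\eps h^3z&\frac13\eps h^3u
\end{pmatrix}.
$$
Moreover, whether or not $(\zeta,u)$ is a solution,
\begin{equation}\label{res}
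|\Pi\cR(W)|_1\le|G_1|_1+|hG_2|_1.
\end{equation}
\end{prop}

\begin{rema}\label{remsym}
{\bf i.} In both cases $A$ and $B$ are fixed functions of $\eps W$, in which $\mu$ does not appear. The coefficients of $F$ are bounded on $\cP$ because $\eps\le M\sqrt\mu$. The argument is thus tailored to the present scaling, unlike those of \cite{AL2,DI,Is}.\\
{\bf ii.} The first matrix $A$ is positive when $\beta<0$. The second is positive only for $h>0$, and will be modified for small $h$ in \S\ref{sectjust}.
\end{rema}

\begin{proof}
In the first case the components of $\cR(W)$ are
\begin{align*}
\cR_1&=w_t+w_x+\tfrac32\eps ww_x+\eps\mu\kappa w_xw_{xx},\\
\cR_2&=\sqrt\mu\,\big(-\beta w_{xt}-\alpha w_{xx}+\eps\gamma ww_{xx}+\eps\kappa w_x^2\big).
\end{align*}
Since $\gamma+\kappa=\delta$, the equation $\cR_1-\sqrt\mu\dx\cR_2=0$ is (\ref{CH}), and (\ref{ker}) applies.

In the second case, $-\eps F$ cancels the term $-\eps^2h^2z^2u_x$ of the first row, so that $\cR_1=G_1$. The other two rows are
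$$
\cR_2=h(u_t+\zeta_x+\eps uu_x)-\tfrac\eps3(h^3z^2)_x,\qquad
\sqrt\mu\,\cR_3=\tfrac\mu3h^3Q-\tfrac\eps3h^3z^2.
$$
Thus $\cR_2-\sqrt\mu\dx\cR_3=hG_2$, and (\ref{ker}) gives both the equivalence and (\ref{res}).
\end{proof}

\section{Analysis of projected systems and justification of the models}

\subsection{Stability and large time existence for (\ref{PS})}\label{sectwp}

In this subsection the constants may depend on $A$, $B$, the Sobolev indices, and upper bounds for $\eps$ and for the degree and coefficients of $F$. \emph{They do not depend on $\Pi$ or on $\eps$.} For a compact interval $I$ containing $0$, we set
$$
Y^\sigma=C(I;\Pi H^\sigma)\cap C^1(I;\Pi H^{\sigma-1}),\qquad
\|W\|_\sigma=\sup_I\big(|W|_\sigma+|W_t|_{\sigma-1}\big).
$$
Given $W$, we write $\bA=A(\eps W)$, $\bB=B(\eps W)$ and $\cL_W=\bA\dt+\bB\dx$.

\begin{lemm}\label{lem}
Let $\sigma\ge2$ and $K>0$.\\
{\bf i.} If $|W|_\sigma\le K$ and $0\le r\le\sigma$, then $\Pi\bA$ is invertible on $\Pi H^r$, and its inverse has norm at most $C(K)$.\\
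{\bf ii.} If $\|W\|_\sigma\le K$, $1\le r\le\sigma$ and $V\in Y^{r+1}$, then
\begin{equation}\label{energy}
\Big|\frac{d}{dt}(\bA\Lambda^rV,\Lambda^rV)\Big|
\le C(K)\big(\eps|V|_r+|\Pi\cL_WV|_r\big)|V|_r.
\end{equation}
\end{lemm}

\begin{proof}
Since $\bA-A(0)$ and $\bB-B(0)$ are $O(\eps)$ in $H^\sigma$, (\ref{tools}) shows that $\bA$ and $\bB$ are bounded on $H^r$, and that
\begin{equation}\label{comm}
|[\Lambda^r,\bA]v|_0+|[\Lambda^r,\bB]v|_0\le C\eps|v|_{r-1}.
\end{equation}
{\bf i.} Equip $H^r$ with the product $(V,V')_*=(\Lambda^rV,\Lambda^rV')+N(V,V')$, for which $\Pi$ is orthogonal. For $V\in\Pi H^r$,
$$
(\Pi\bA V,V)_*=(\bA V,V)_*\ge c_0(V,V)_*-C|V|_{r-1}|V|_r.
$$
As $|V|_{r-1}\le\tau|V|_r+C_\tau|V|_0$ for every $\tau>0$, this is at least $\frac{c_0}2(V,V)_*$ when $N=N(K)$ is large. The Lax-Milgram lemma gives the claim.

\noindent{\bf ii.} Let $U=\Lambda^rV$. Using $\Pi U=U$ and the symmetry of $\bA$ and $\bB$, we find
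\begin{align*}
\frac12\frac{d}{dt}(\bA U,U)
={}&(\Lambda^r\Pi\cL_WV,U)+\frac12\big((\bA_t+\bB_x)U,U\big)\\
&-\big([\Lambda^r,\bA]V_t+[\Lambda^r,\bB]V_x,U\big).
\end{align*}
Here $\bA_t+\bB_x$ is $O(\eps)$ in $L^\infty$. The first point, applied to $\Pi\bA V_t=\Pi\cL_WV-\Pi\bB V_x$, gives $|V_t|_{r-1}\le C(|\Pi\cL_WV|_r+|V|_r)$. It remains to use (\ref{comm}).
\end{proof}

By the first point of the lemma, (\ref{PS}) can be written
\begin{equation}\label{ode}
W_t=\big(\Pi A(\eps W)\big)^{-1}\Pi\big(\eps F(W)-B(\eps W)W_x\big).
\end{equation}
For every $\sigma\ge2$, the right-hand side maps $\Pi H^\sigma$ to $\Pi H^{\sigma-1}$ and is Lipschitz on bounded sets, by (\ref{tools}) and the resolvent identity.

\begin{prop}\label{propwp}
{\bf i.} Let $W,\widetilde W\in Y^2$ have norms at most $K$. If $W$ solves (\ref{PS}) and $|\Pi\cR(\widetilde W)|_1\le\rho$ on $I$, then, with $C=C(K)$,
\begin{equation}\label{stab}
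\forall t\in I,\qquad
|(W-\widetilde W)(t)|_1\le Ce^{C\eps|t|}\big(|(W-\widetilde W)(0)|_1+\rho|t|\big).
\end{equation}
In particular, a solution in $Y^2$ is determined by its initial value.\\
{\bf ii.} Let $\sigma>2$ and $R>0$. There is $T=T(R)>0$ such that, for every $W^0\in\Pi H^\sigma$ with $|W^0|_\sigma\le R$, (\ref{PS}) has a solution $W\in Y^\sigma$ on $I=[-\frac T\eps,\frac T\eps]$ with $W(0)=W^0$ and $\|W\|_\sigma\le C(R)$.
\end{prop}

\begin{proof}
{\bf Step 1.} The difference $V=W-\widetilde W$ satisfies
$$
\Pi\cL_WV=-\Pi\cR(\widetilde W)+\Pi(\cL_{\widetilde W}-\cL_W)\widetilde W
+\eps\Pi\big(F(W)-F(\widetilde W)\big).
$$
Since $H^1$ is an algebra, $|\Pi\cL_WV|_1\le\rho+C\eps|V|_1$. We get (\ref{stab}) from (\ref{energy}), with $\sigma=2$ and $r=1$, and Gronwall's lemma.

\noindent{\bf Step 2.} We turn to existence. Let $\Pi_n$ be the product of $\Pi$ with the cut-off to frequencies $|\xi|\le n$. It is again a projection as in Definition \ref{defi}, so that everything proved so far holds for $\Pi_n$ with the same constants. All Sobolev norms are equivalent on $\Pi_nL^2$. With $\Pi_n$ in place of $\Pi$, (\ref{ode}) is therefore an ordinary differential equation in this space. Let $W^n$ be its maximal solution with $W^n(0)=\Pi_nW^0$, and put
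$$
e_n=\big(A(\eps W^n)\Lambda^\sigma W^n,\Lambda^\sigma W^n\big)\ge c_0|W^n|_\sigma^2.
$$
We have $e_n(0)\le C_0(R)$. As long as $e_n\le C_0+1$, the norm $|W^n|_\sigma$ is bounded, and so is $|W^n_t|_{\sigma-1}$ by (\ref{ode}). Since $\Pi_n\cL_{W^n}W^n=\eps\Pi_nF(W^n)$, inequality (\ref{energy}) with $r=\sigma$ then gives
\begin{equation}\label{en}
|e_n'|\le C_1(R)\,\eps.
\end{equation}
With $T=1/(2C_1)$, it follows that $W^n$ exists on $I$ and that $\|W^n\|_\sigma\le C(R)$.

\noindent{\bf Step 3.} For $m\ge n$, the function $W^n$ almost solves the system with projection $\Pi_m$:
$$
|\Pi_m\cR(W^n)|_1=|(\Pi_m-\Pi_n)\cR(W^n)|_1
\le n^{2-\sigma}|\cR(W^n)|_{\sigma-1}\le Cn^{2-\sigma}.
$$
By (\ref{stab}), $(W^n)$ is a Cauchy sequence in $C(I;H^1)$, hence in $C(I;H^2)$ by interpolation. Its limit $W$ is bounded in $H^\sigma$, and $W^n_t\to W_t$ weakly-$*$ in $L^\infty(I;H^{\sigma-1})$. We can thus let $n\to\infty$, and then $k\to\infty$, in the relation $\Pi_k\cR(W^n)=0$, valid for $n\ge k$. So $W$ satisfies (\ref{ode}), which shows that $W\in Y^2$.

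\noindent{\bf Step 4.} It remains to prove that $W$ is continuous in $H^\sigma$, since (\ref{ode}) then gives $W\in Y^\sigma$. It is weakly continuous, being bounded in $H^\sigma$ and continuous in $H^2$. Define $e$ from $W$ as $e_n$ was defined from $W^n$. By (\ref{en}) and weak lower semicontinuity, $e(t)\le e(0)+C_1\eps|t|$. As $A(\eps W(t))\to A(\eps W^0)$ uniformly when $t\to0$,
$$
\limsup_{t\to0}\big(A(\eps W^0)\Lambda^\sigma W(t),\Lambda^\sigma W(t)\big)
\le\big(A(\eps W^0)\Lambda^\sigma W^0,\Lambda^\sigma W^0\big).
$$
This quadratic form defines an equivalent Hilbert norm on $H^\sigma$, so $W(t)\to W^0$ strongly. By uniqueness, the same argument applies from any other initial time.
\end{proof}

\subsection{Justification of the unidirectional models (\ref{CH})}\label{sectjust}

We can now prove the theorem of Constantin and Lannes.

\begin{theo}\label{theo}
Let $\mu_0>0$, $M>0$, $p\in\R$ and $\theta\in[0,1]$. Let $\alpha,\beta,\gamma,\delta$ be given by (\ref{coef}), and assume that $\beta<0$. There is $D>0$ such that, for all $s\ge0$, $R>0$ and $h_0\in(0,1)$, one can find $T>0$ and $C>0$ with the following properties. For all $u^0\in H^{s+D+1}$ with $|u^0|_{s+D+1}\le R$ and all $(\eps,\mu)\in\cP$:
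\begin{itemize}
\item Equation (\ref{CH}) has a unique solution $w\in C([0,\frac T\eps];H^{s+D+1})$ with $w(0)=u^0$, and (\ref{rec}) defines a pair $(\zeta,u)\in C([0,\frac T\eps];H^{s+D-3})^2$;
\item If the initial depth satisfies $1+\eps\zeta(0,\cdot)\ge h_0$, then (\ref{GN}) has a unique solution $(\underline\zeta,\underline u)\in C([0,\frac T\eps];H^{s+D-3})^2$ equal to $(\zeta,u)$ at $t=0$, and for all $t\in[0,\frac T\eps]$,
$$
|\underline u-u|_{L^\infty([0,t]\times\R)}+|\underline\zeta-\zeta|_{L^\infty([0,t]\times\R)}\le C\mu^2t.
$$
\end{itemize}
\end{theo}

\begin{rema}
Three points of the statement in \cite{CL} have been made precise.\\
{\bf i.} The time $T$ depends on the size of $u^0$, as it does in the proof given there.\\
{\bf ii.} A positive depth is needed for (\ref{GN}) to make sense. This is implicit in \cite{CL}, being a hypothesis of the result of \cite{AL2} used there. Since $\zeta(0,\cdot)$ is uniformly bounded, the condition holds automatically for small $\eps$, and so on all of $\cP$ if $\mu_0$ is small. We assume no smallness otherwise.\\
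{\bf iii.} In \cite{CL} both pairs are said to lie in $H^{s+D}$. This does not count the derivatives used by (\ref{rec}): when $\lambda\ne0$, $u(0)$ already involves $u^0_{xx}$, and $\zeta$ involves four derivatives of $w$. The index $s+D-3$ accounts for these four derivatives, and $H^{s+D}$ is reached by replacing $s$ with $s+3$. Neither evolution loses any regularity, by Proposition \ref{propwp}.
\end{rema}

\begin{proof}
Take $D$ from Proposition \ref{propcons} and put $\sigma=s+D\ge6$.

\noindent{\bf Step 1.} The data $(u^0,\sqrt\mu u^0_x)$ are bounded in $\Pi_\mu H^\sigma$. Propositions \ref{propsym}.i and \ref{propwp}.ii give a solution $w$ of (\ref{CH}) on $[0,\frac T\eps]$, with $(w,\sqrt\mu w_x)$ bounded in $Y^\sigma$. In particular $w$ is continuous in $H^{\sigma+1}$. By (\ref{rec}), $u$, $u_t$ and $\zeta$ are continuous and bounded in $H^{\sigma-1}$, $H^{\sigma-2}$ and $H^{\sigma-3}$ respectively. Hence
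$$
\widetilde W=(\zeta,u,\sqrt\mu u_x)
$$
is bounded in $H^{\sigma-3}$. It is also bounded in $Y^2$, by Proposition \ref{propcons}.

\noindent{\bf Step 2.} In the matrix $A$ of Proposition \ref{propsym}.ii, replace $h$ by $\chi(h)$, where $\chi$ is smooth, $\chi\ge h_0/8$, and $\chi(h)=h$ for $h\ge h_0/4$. The resulting system satisfies Definition \ref{defi}. After decreasing $T$, Proposition \ref{propwp}.ii gives a solution $W=(\underline\zeta,\underline u,\sqrt\mu\,\underline u_x)$, bounded in $Y^{\sigma-3}$, with $W(0)=\widetilde W(0)$. Since $\zeta_t$ and $\underline\zeta_t$ are bounded in $L^\infty$, both depths are at least $h_0-C\eps t$. Decreasing $T$ again, we keep them above $h_0/2$. The modification of $A$ then affects neither $W$ nor $\widetilde W$, and $(\underline\zeta,\underline u)$ solves (\ref{GN}).

\noindent{\bf Step 3.} By (\ref{res}) and Proposition \ref{propcons}, $|\Pi\cR(\widetilde W)|_1\le C\mu^2$. Therefore (\ref{stab}) gives
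$$
|(W-\widetilde W)(t)|_1\le Ce^{CT}\mu^2t,\qquad 0\le t\le \tfrac T\eps,
$$
and the error estimate follows from $H^1\subset L^\infty$.

\noindent{\bf Step 4.} For uniqueness, consider any solution of (\ref{CH}) or (\ref{GN}), in the sense of distributions, that is continuous in $H^3$ and has the given data. For (\ref{GN}), restrict it to the largest initial time interval on which its depth is at least $h_0/4$. The associated vector $W$ is continuous in $H^2$. Moreover $\bA_t$ is continuous in $H^2$: it vanishes for (\ref{CH}), and for (\ref{GN}) we use $h_t=-\eps(hu)_x$. Thus
$$
(\Pi\bA W)_t=\Pi\big(\bA_tW-\bB W_x+\eps F(W)\big)
$$
is continuous in $H^1$. By Lemma \ref{lem}.i, $(\Pi\bA)^{-1}$ is a $C^1$ family of operators on $\Pi H^1$, so $W\in Y^2$. By (\ref{stab}), this solution coincides with the one constructed above. For (\ref{GN}) its depth is then at least $h_0/2$, so that by continuity the interval is all of $[0,\frac T\eps]$.
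\end{proof}

\end{document}
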